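\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{{\cal G}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Point splitting, exact closure of the quantum constraint algebra, and solutions of the constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We regularize the gravitational constraints in Ashtekar's connection representation with regulating functions that have separated supports and shrink at rationally independent rates along the three axes. On a space of wave functionals containing all piecewise analytic Wilson loops and the Kodama state, the regulator can be removed without renormalization. The limit operators preserve this space and depend neither on the background nor on the factor ordering. Our main result is that the entire quantum constraint algebra closes, in either signature. In particular, two Hamiltonian constraints commute to the Vector constraint with the structure functions on its left. For non-zero cosmological constant we then find all solutions given by the Kodama state times a series in inverse powers of the connection. They are labelled by functionals of a conformal three-geometry, and we prove convergence for a family that separates generic conformal geometries. No inner product is constructed.
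\end{abstract}

\section{Introduction}

In Ashtekar's variables \cite{Ash} the constraints of general relativity are polynomial, and formal solutions of the quantum Hamiltonian constraint were soon found. Smooth Wilson loops solve it when the triads are ordered to the right \cite{JS}, and the Kodama state solves it when they are ordered to the left \cite{Kod,BGP}. Neither these statements nor the consistency of the constraints has a definite meaning without a regularization \cite{TW,FJ}.

Borissov \cite{Bor} examined point splitting in this setting. He showed that the bracket of a regulated Hamiltonian constraint with the Diffeomorphism constraint is a sum of regulated Hamiltonian constraints. Two problems remained. The renormalized action on Wilson loops depended on the background metric, and the bracket of two Hamiltonian constraints did not close. In the loop representation closure was obtained formally, to leading order in the splitting \cite{GGP,Bru}. Br\"ugmann stressed that the background dependence prevents one from removing the regulators before computing the algebra.

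Later work changed the representation. Thiemann's constraints in loop quantum gravity \cite{QSD} commute on the habitat of \cite{LM}. Varadarajan \cite{Var} obtained a non-vanishing, anomaly free commutator for Euclidean gravity on a space of off-shell states. In Fock representations Thiemann \cite{Th24} obtained closure for Euclidean signature as a limit of quadratic forms. There the constraint does not appear as a factor on the right hand side, and the Lorentzian case is left open. In the background independent version \cite{Th26} the commutator of two Hamiltonian constraints is described as work in progress.

In this paper we return to point splitting and solve both problems of \cite{Bor} on an explicit space of wave functionals. The regulator is removed first, and the constraints become background independent operators with a common invariant domain. Their algebra closes off shell, in both signatures, with the constraints standing to the right. The price is that the domain has no inner product and that the Hamiltonian constraint annihilates bare Wilson loops even at intersections.

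The closest earlier construction is that of Shahverdiyev, Tyutin and Voronov \cite{STV}. They turned DeWitt's rule $\delta(0)=0$ \cite{DeW} into a definition of operators on functions of local functionals, and showed that commutators then reproduce Poisson brackets. On such functions our operators coincide with theirs, so that special case of Theorem 2 is due to them. What we add is the derivation of the operators as limits of a regularization, the inclusion of holonomies, the ordering of the structure functions, and the solution of the constraints.

The paper is arranged as follows. Section 2 introduces the constraints and the wave functionals. In section 3 we define the regulator and remove it. Section 4 treats the algebra, and section 5 uses its closure to solve the constraints. We end with the open problems. Three technical arguments are given in appendices.

\section{Ashtekar variables and wave functionals}

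Let $\Sigma$ be a compact, oriented, real-analytic three-manifold without boundary. The canonical variables are a connection $A^i_a$ and a densitized triad $E^a_i$. We write $\nabla_a$ for the gauge covariant derivative, $F^i_{ab}=2\partial_{[a}A^i_{b]}+\varepsilon^{ijk}A^j_aA^k_b$ for the curvature, and $B^a_i=\frac12\varepsilon^{abc}F^i_{bc}$. The Gauss, Vector, Diffeomorphism and Hamiltonian constraints are
\[
\cG(\Lambda)=\int\Lambda^i\nabla_aE^a_i,\qquad
\cV(\vec N)=\int N^aF^i_{ab}E^b_i,\qquad
\cC(\vec N)=\cV(\vec N)-\cG(N^aA_a),
\]
\begin{equation}
\cH(M)=\frac12\int M\,\varepsilon^{ijk}\varepsilon_{abc}E^a_iE^b_j\,(B^c_k-\lambda E^c_k).
\end{equation}
The lapse $M$ has density weight $-1$, and $\lambda$ is proportional to the cosmological constant. With subscripts denoting functional derivatives, our conventions are
\[
\{P,O\}=\int(P_E\cdot O_A-P_A\cdot O_E),\qquad \hat E=\frac{\delta}{\delta A}.
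\]
Planck's constant, Newton's constant and the signature dependent factor $i$ have been absorbed into $\lambda\in\mathbb C$ by rescaling $E$.

The constraints $\cG$ and $\cC$ generate gauge transformations and diffeomorphisms, which fixes all brackets except
\begin{equation}\label{HH}
\{\cH(M),\cH(N)\}=\int(M\partial_aN-N\partial_aM)\,E^a_iE^b_i\,\cV_b .
\end{equation}
To check (\ref{HH}), note that $\cH(M)_E=MJ$ with
\begin{equation}\label{J}
J^i_a=\varepsilon^{ijk}\varepsilon_{abc}E^b_j\left(B^c_k-\tfrac32\lambda E^c_k\right),
\end{equation}
and that a variation of $A$ changes $\cH(N)$ by $\int N\varepsilon^{ijk}E^a_iE^b_j\nabla_a\delta A^k_b$. One then antisymmetrizes in $M,N$ and uses $\varepsilon^{ijk}E^a_iE^b_jJ^k_b=-E^a_iE^b_i\cV_b$.

Let $\cA$ be the set of smooth connections whose jets of some fixed finite order lie in a given open set. Until section 5 one may take all connections. A complex-valued functional on $\cA$ is \emph{smooth} if its iterated directional derivatives $D^p\Psi[\varphi^1,\dots,\varphi^p]$ exist and are jointly continuous in $A$ and the $\varphi$'s, in the $C^\infty$ topology. We extend them complex-linearly in the $\varphi$'s. We write the arguments for real $A$. For the Lorentzian self-dual theory one takes $A$ complex and reads ``holomorphic in $A$'' for ``smooth in $A$''; the proofs of Theorems 1--4 are the same.

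We will use the following classes of functionals.
\begin{itemize}
\item $\cP$ is the space of integrals of densities that are smooth in $x$ and in finitely many derivatives of $A$, and polynomial in $E$ and its derivatives. It contains the constraints and is closed under the Poisson bracket.
\item A \emph{local} functional is an element $S\in\cP$ that does not contain $E$. Its derivative $\ell=\delta S/\delta A$ is a smooth field.
\item A \emph{graph} is a finite union of images of maps $[0,1]\to\Sigma$ that are analytic on a neighbourhood of $[0,1]$. A smooth functional $n$ is \emph{thin} if there is a graph $\Gamma$ such that $Dn[\varphi]=0$ for all $A$ whenever the support of $\varphi$ misses $\Gamma$.
\item A \emph{simple} functional is a sum $w=S+n$ of a local and a thin one.
\end{itemize}
Our space of wave functionals is
\begin{equation}\label{dom}
\cD=\{\psi(w_1,\dots,w_m):\ m\geq1,\ w_I\text{ simple},\ \psi\text{ entire}\}.
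\end{equation}

The Wilson loop $W_\gamma={\rm Tr}\,U(0,1)$, where $U$ is the holonomy along $\gamma$, is thin for every piecewise analytic loop, with any kinks and intersections. Spin network functions are thin as well. The space $\cD$ also contains the Kodama state $e^{Y/\lambda}$, where
\[
Y=\frac12\int\varepsilon^{abc}\left(A^i_a\partial_bA^i_c+\tfrac13\varepsilon_{ijk}A^i_aA^j_bA^k_c\right),\qquad \frac{\delta Y}{\delta A}=B .
\]

The usual point splitting fails on $\cD$. If both triads are averaged with one function $f_\epsilon$ of width $\epsilon$, the Hamiltonian constraint diverges like $\epsilon^{-1}$ on Wilson loops \cite{Bor}. On local functionals it produces terms such as $\int f_\epsilon^2\sim\epsilon^{-3}$.

\section{The regulated constraints and their action}

\subsection{Choice of the regulator}

Using analytic charts and a smooth partition of unity, we write any $O\in\cP$ as a finite sum of monomials
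\begin{equation}\label{mono}
\int d^3x\;c(x)\prod_{r=1}^p\partial^{\alpha_r}E^{\mu_r}(x).
\end{equation}
Here $\mu_r$ stands for a pair $(a,i)$. The coefficient $c(x)$ depends on the jet of $A$ at $x$ and vanishes outside a fixed compact subset of a chart.

Fix positive numbers $\nu_1,\nu_2,\nu_3$ that are linearly independent over the rationals, for example $1,\sqrt2,\sqrt3$. For each $r\ge1$ choose a smooth function $f^r$ of integral one, supported in the cube $[2r,2r+1]^3$, and put
\begin{equation}\label{reg}
f^r_\epsilon(u)=\epsilon^{-\nu_1-\nu_2-\nu_3}\,
f^r\!\left(\frac{u^1}{\epsilon^{\nu_1}},\frac{u^2}{\epsilon^{\nu_2}},\frac{u^3}{\epsilon^{\nu_3}}\right).
\end{equation}
Each $f^r_\epsilon$ tends to the $\delta$-function, so it is a regulating function in the sense of \cite{Bor}. We average the $r$-th triad in (\ref{mono}) with $f^r_\epsilon$. This defines test fields $\varphi^r_x$ by
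\[
\int E\cdot\varphi^r_x=\int d^3u\,f^r_\epsilon(u)\,\partial^{\alpha_r}E^{\mu_r}(x+u),
\]
and the regulated operator is
\begin{equation}\label{Oeps}
\hat O_\epsilon\Psi=\int d^3x\;c(x)\,D^p\Psi[\varphi^1_x,\dots,\varphi^p_x].
\end{equation}

Let $Z_0(x)=\{x\}$ and $Z_r(x)=x+{\rm supp}f^r_\epsilon$. If $y\in Z_r(x)$ and $y'\in Z_s(x)$ with $0\le s<r\le p$, then
\begin{equation}\label{sep}
\epsilon^{\nu_a}\le y^a-y'^a\le(2p+1)\,\epsilon^{\nu_a},\qquad a=1,2,3 .
\end{equation}
In particular these sets are disjoint. The averaged triads therefore commute with every function of the jet of $A$ at $x$, and all factor orderings give the same operator (\ref{Oeps}). Placing the factors at distinct points is a familiar device in symmetry reduced models \cite{HS,Nev}. In three dimensions it is not enough, because two distinct points may both lie on a loop. The unequal rates exclude this, as we prove in Appendix 1:

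\begin{lemma}
Fix a graph $\Gamma$, an integer $p$ and a compact subset of a chart. For all sufficiently small $\epsilon$ and all $x$ in that subset, at most one of the sets $Z_0(x),\dots,Z_p(x)$ meets $\Gamma$.
\end{lemma}

\subsection{Removing the regulator}

Let $\Psi=\psi(w_1,\dots,w_m)$ with $w_I=S_I+n_I$. Let $\Gamma$ be the union of the graphs of the $n_I$, and take $\epsilon$ as in Lemma 1. For $r\neq s$ we have, identically in $A$,
\[
D^2w_I[\varphi^r_x,\varphi^s_x]=0 .
\]
For the local part this holds because the supports are disjoint. For the thin part it holds because one of them misses $\Gamma$. The chain rule therefore reduces to
\begin{equation}\label{chain}
D^p\Psi[\varphi^1_x,\dots,\varphi^p_x]=\sum_{I_1,\dots,I_p}\partial_{I_1}\!\cdots\partial_{I_p}\psi\;
\prod_{r=1}^p\left(DS_{I_r}[\varphi^r_x]+Dn_{I_r}[\varphi^r_x]\right).
\end{equation}
By Lemma 1, every term with two or more factors $Dn$ vanishes.

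The remaining terms have limits. As a function of $x$, $DS_I[\varphi^r_x]$ converges in $C^\infty$ to $\partial^{\alpha_r}\ell_I^{\mu_r}(x)$. A term with one factor $Dn$ takes, after the integration over $x$, the form
\[
Dn\Big[\int d^3x\,\chi_\epsilon(x)\,\varphi^r_x\Big].
\]
Here $\chi_\epsilon$ is the product of $c$ with the factors $DS$. It has fixed compact support and converges in $C^\infty$ to some $\chi$. The argument of $Dn$ thus converges in $C^\infty$ to the field whose only component, $\mu_r$, is $(-\partial)^{\alpha_r}\chi$. This is the contribution of the $r$-th triad to $O_E$. Since $Dn$ is continuous, we may pass to the limit.

To write the result, define for $w=S+n$
\[
O_S(A)=O(A,\delta S/\delta A),\qquad X^O_S(A)=O_E(A,\delta S/\delta A),
\]
\begin{equation}\label{b}
b_O(w)=O_S+Dn[X^O_S].
\end{equation}
The expression $b_O(\sum_It_Iw_I)=\sum_\beta b_\beta\,t^\beta$ is a polynomial in $t$, and the limit of (\ref{Oeps}) is
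\begin{equation}\label{action}
\hat O\Psi=\sum_\beta b_\beta\,(\partial^\beta\psi)(w_1,\dots,w_m).
\qquad\text{In particular,}\quad \hat Oe^w=b_O(w)\,e^w .
\end{equation}

The coefficients $b_\beta$ are again simple. Indeed $O_S$ is local. If the support of $\varphi$ misses $\Gamma$, then
\[
D\big(Dn[X]\big)[\varphi]=D^2n[X,\varphi]+Dn\big[DX[\varphi]\big]=0,
\]
because $X=X^O_S$ depends locally on $A$, so that $DX[\varphi]$ is supported within the support of $\varphi$. Hence $Dn[X]$ is thin.

Formula (\ref{action}) does not involve the regulator. Being the limit of (\ref{Oeps}), it also does not depend on how $\Psi$ is written in the form (\ref{dom}). Finally, the choice $w=\int E_0\cdot A$ gives $\hat Oe^w=O(A,E_0)e^w$, so $\hat O$ determines $O$. We have proved:

\begin{theorem}
For every $O\in\cP$, $\Psi\in\cD$ and $A\in\cA$, the limit $\hat O\Psi(A)=\lim_{\epsilon\to0}\hat O_\epsilon\Psi(A)$ exists, and $\hat O\Psi\in\cD$. It does not depend on the charts, the partition of unity, the $f^r$, the $\nu_a$ or the factor ordering. The map $O\mapsto\hat O$ is linear and injective.
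\end{theorem}

\subsection{Wilson loops, kinks and intersections}

For a Wilson loop multiplied by the exponential of a local functional, (\ref{action}) gives
\begin{equation}\label{loop}
\hat\cH(M)\,(W_\gamma e^S)=e^S\left(\cH(M)_S\,W_\gamma+\oint ds\,\dot\gamma^aMJ^i_a\,{\rm Tr}[U(0,s)\tau_iU(s,1)]\right).
\end{equation}
Here $\tau_i$ are the generators of $SU(2)$, and $J$ is (\ref{J}) evaluated at $E=\delta S/\delta A$. There is no acceleration term and no function of the angle at a kink. The factor $e^S$ supplies a triad, as in \cite{KS}, and for $\lambda=0$ the loop is deformed along the electric shift $ME^a_i$ of \cite{AV}.

For $S=0$ we get $\hat\cH(M)W_\gamma=0$, also when $\gamma$ intersects itself. The intersection term of \cite{Bor} was the residue of a pole, and that pole is now absent. The residue was itself background dependent: at fixed densitized lapse it is multiplied by $\Omega$ when the background metric is multiplied by $\Omega^2$.

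Since $\cH(M)$, $\cG(\Lambda)$ and $\cV(\vec N)$ vanish at $E=B/\lambda$, all the constraints annihilate the Kodama state. The two classes of formal solutions of the Hamiltonian constraint, which used to require opposite orderings, are thus annihilated by the same operator.

\section{The algebra of the quantum constraints}

\subsection{The general commutator}

Let $P,O\in\cP$. By (\ref{action}), both $[\hat P,\hat O]\Psi$ and $\widehat{\{P,O\}}\Psi$ are finite sums of derivatives $\partial^\beta\psi$, with coefficients that do not depend on $\psi$. Such coefficients are determined by the choices $\psi=\exp\sum t_Iw_I$. It is therefore enough to compare the two expressions on $\Psi=e^w$, with $w=S+n$. We drop the subscript $S$ on $X$.

For a simple functional $v=S'+n'$, (\ref{b}) and (\ref{action}) give
\begin{align*}
e^{-w}\hat P(ve^w)&=v\,b_P(w)+\partial_t\,b_P(w+tv)\big|_{t=0}\\
&=v\,b_P(w)+Dv[X^P]+Dn\Big[P_{EE}\frac{\delta S'}{\delta A}\Big].
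\end{align*}
Here $P_{EE}\,u=\partial_tP_E(A,\ell+tu)|_{t=0}$. This operator is a Hessian and so is symmetric. We put $v=b_O(w)$ and antisymmetrize in $P$ and $O$. The terms $b_Ob_P$ and $D^2n[X^O,X^P]$ cancel, leaving
\begin{equation}\label{comm}
e^{-w}[\hat P,\hat O]e^w=DO_S[X^P]+Dn\Big[DX^O[X^P]+P_{EE}\frac{\delta O_S}{\delta A}\Big]-(P\leftrightarrow O).
\end{equation}

By the chain rule, $DO_S[X^P]=\int O_A\cdot P_E+D^2S[X^O,X^P]$. The last term is symmetric, so
\begin{equation}\label{id1}
DO_S[X^P]-DP_S[X^O]=\{P,O\}_S .
\end{equation}
This identity holds for every local $S$. Replace $S$ by $S+t\int u\cdot A$ and differentiate at $t=0$. The derivative of $O_S$ is $\int u\cdot X^O$, and that of $X^P$ is $P_{EE}u$. Since $P_{EE}$ is symmetric and $u$ is arbitrary, we obtain
\begin{equation}\label{id2}
DX^O[X^P]+P_{EE}\frac{\delta O_S}{\delta A}-(P\leftrightarrow O)=X^{\{P,O\}} .
\end{equation}
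By (\ref{id1}) and (\ref{id2}), the right hand side of (\ref{comm}) equals $b_{\{P,O\}}(w)$. Thus:

\begin{theorem}
For all $P,O\in\cP$ we have $[\hat P,\hat O]=\widehat{\{P,O\}}$ on $\cD$.
\end{theorem}

\subsection{Commutators with the Gauss and Diffeomorphism constraints}

The brackets with field independent coefficients now carry over directly:
\begin{align*}
[\hat\cG(\Lambda),\hat\cG(\Lambda')]&=-\hat\cG(\Lambda\times\Lambda'),&
[\hat\cC(\vec N),\hat\cG(\Lambda)]&=-\hat\cG({\cal L}_{\vec N}\Lambda),\\
[\hat\cC(\vec N),\hat\cC(\vec N')]&=-\hat\cC({\cal L}_{\vec N}\vec N'),&
[\hat\cG(\Lambda),\hat\cH(M)]&=0,
\end{align*}
\begin{equation}\label{CH}
[\hat\cC(\vec N),\hat\cH(M)]=-\hat\cH({\cal L}_{\vec N}M).
\end{equation}
The corresponding relation in \cite{Bor} contains two further constraints, one with a redefined regulator. No such terms remain in (\ref{CH}).

\subsection{Two Hamiltonian constraints}

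Theorem 2 identifies $[\hat\cH(M),\hat\cH(N)]$ with the quantization of (\ref{HH}) as a whole. Dirac's consistency condition asks for more, namely that the constraint act first and the structure functions afterwards.

Let $\kappa(x)$ be any density of the type allowed in $\cP$, and write $\kappa(\xi)=\int\xi\kappa$ for a test function $\xi$. Let $K(x)$ be the integrand of (\ref{mono}). At fixed $A$, (\ref{action}) shows that
\[
T(\xi,\phi^1,\dots,\phi^p)=D^p\big(\hat\kappa(\xi)\Psi\big)[\phi^1,\dots,\phi^p]
\]
is continuous in each argument. By the Schwartz kernel theorem it is a distribution in $p+1$ points. The ordered product
\begin{equation}\label{ordered}
\int d^3x\,\hat K_\epsilon(x)\,\hat\kappa(x)\Psi
\end{equation}
is the value of $T$ on the test function $c(x)\varphi^1_x(y_1)\cdots\varphi^p_x(y_p)$. It depends on $\Psi$ only through the functionals $\hat\kappa(\xi)\Psi$. For general $K$ we add the contributions of its monomials.

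As before, (\ref{ordered}) is a combination of derivatives of $\psi$ of bounded order. Convergence for all exponentials implies convergence of the coefficients, so we take $\Psi=e^w$. By Lemma 1, for small $\epsilon$ the test function is supported where the $p+1$ points are distinct and at most one lies on $\Gamma$. This open set is covered by products of disjoint open sets of which at most one meets $\Gamma$. For $\xi,\phi^1,\dots,\phi^p$ supported in the factors of such a product,
\[
Db_{\kappa(\xi)}(w)[\phi^r]=D\kappa(\xi)_S[\phi^r]+Dn\big[DX^{\kappa(\xi)}[\phi^r]\big]+D^2n[X^{\kappa(\xi)},\phi^r]=0 .
\]
The first two terms vanish by locality. The third vanishes because the support of $\xi$ or that of $\phi^r$ misses $\Gamma$. On the open set in question we therefore have
\[
T=e^w\left(\kappa(\xi)_S+Dn[X^{\kappa(\xi)}]\right)\prod_{r}\big(DS[\phi^r]+Dn[\phi^r]\big),
\]
where again only the terms with at most one factor $Dn$ survive.

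Put $K_{S,\epsilon}(x)=c(x)\prod_rDS[\varphi^r_x]$. Then (\ref{ordered}) is $e^w$ times
\[
\int K_{S,\epsilon}\,\kappa_S+Dn\big[X^{\kappa(\xi)}\big]\Big|_{\xi=K_{S,\epsilon}}
+\sum_rDn\Big[\int d^3x\;c\,\kappa_S\prod_{s\ne r}DS[\varphi^s_x]\;\varphi^r_x\Big].
\]
The limits are taken as in section 3.2. The second term supplies the variation of $\int K\kappa$ with respect to the triads in $\kappa$, and the third the variation with respect to those in $K$. The sum therefore tends to $b_{\int K\kappa}(w)$. This gives our main result:

\begin{theorem}
For all such $K$, $\kappa$ and all $\Psi\in\cD$,
\begin{equation}\label{fact}
\Big(\widehat{\textstyle\int K\kappa}\Big)\Psi=\lim_{\epsilon\to0}\int d^3x\,\hat K_\epsilon(x)\,\hat\kappa(x)\Psi .
\end{equation}
In particular the quantum constraint algebra closes, with
\begin{equation}\label{main}
[\hat\cH(M),\hat\cH(N)]\Psi=\lim_{\epsilon\to0}\int d^3x\,(M\partial_aN-N\partial_aM)\,
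(\hat E^a_i\hat E^b_i)_\epsilon(x)\,\hat\cV_b(x)\Psi .
\end{equation}
\end{theorem}

By Theorem 1 this commutator is a non-zero operator whenever the classical bracket is non-zero.

Theorems 1--3 use only locality and polynomial dependence on the momenta. They therefore hold equally for the real Lorentzian ADM constraints in the metric representation, with the Hamiltonian constraint of density weight one. They also hold for the real Ashtekar--Barbero constraints in the triad representation.

\section{Solutions of the constraints}

Closure is an integrability condition, and we now use it as one. The method is that of Parry, Salopek and Stewart \cite{PSS} for the classical Hamilton--Jacobi equation: integrate along a rescaling, and use the algebra to obtain the other equations. In the metric representation, conformally invariant functionals are known to describe the large volume asymptotics of Wheeler--DeWitt states \cite{Fre,CCGPR}. A different, formal expansion around the Kodama state was proposed in \cite{Ita}. Theorem 3 lets us prove the correspondence to all orders, for well defined quantum operators.

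\subsection{Expansion around the Kodama state}

Let $\lambda\ne0$. We take $\cA$ invariant under $A\mapsto A/z$ for constant $z>0$, with $\det A\neq0$ everywhere. A functional has \emph{order} $k$ if $\Phi(A/z)=z^k\Phi(A)$. A density has order $j$ if it is multiplied by $z^j$ under $(A,E)\mapsto(A/z,zE)$. By (\ref{Oeps}) the corresponding operator raises the order by $j$. We look for series
\begin{equation}\label{series}
\Psi=e^{Y/\lambda}\,\Phi,\qquad \Phi=\sum_{k\ge0}\Phi_k,\qquad \Phi_k\in\cD\ \text{ of order }k,
\end{equation}
that all the constraints annihilate order by order.

By (\ref{b}) and (\ref{action}), moving an operator past $e^{Y/\lambda}$ amounts to the canonical transformation $E\mapsto E+B/\lambda$. This leaves $\cG$, $\cV$ and $\cC$ unchanged. In the transformed Hamiltonian constraint we choose the lapse $-\lambda m/\det A$, with $m$ a scalar function. By (\ref{fact}) this gives an equivalent constraint,
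\[
\cR(m)=\int\frac{m}{2\det A}\,\varepsilon^{ijk}\varepsilon_{abc}\,\cE^a_i\cE^b_jE^c_k,\qquad
\cE=B+\lambda E=(\det A)A^{-1}+{\rm curl}\,A+\lambda E .
\]
The three terms of $\cE$ have orders $-2$, $-1$ and $1$. Thus $\cR=\sum_{j=0}^6\cR_j$ and $\cG=\cG_0+\cG_1$, where the subscript is the order, while $\cC$ has order zero. The leading parts are
\[
\cR_0(m)=\int m\,A^i_aE^a_i,\qquad \cG_0(\Lambda)=\int\varepsilon^{ijk}\Lambda^iA^j_aE^a_k .
\]
They generate local rescalings and local rotations of $A$, regarded as a coframe. We call $\Phi_0\in\cD$ a \emph{conformal functional} if $\hat\cR_0$, $\hat\cG_0$ and $\hat\cC$ annihilate it. Every diffeomorphism invariant element of $\cD$ that depends only on the conformal class of $g_{ab}=A^i_aA^i_b$ is of this kind.

At order zero the constraints say that $\Phi_0$ is a conformal functional. Put $Q=\cR(1)$. Since $\hat Q_0\Phi_k=-k\Phi_k$, the single equation $\hat Q\Phi=0$ reads
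\begin{equation}\label{rec}
\Phi_k=\frac1k\sum_{j=1}^{\min(k,6)}\hat Q_j\Phi_{k-j},\qquad k\ge1 .
\end{equation}
So a solution is determined by $\Phi_0$.

Conversely, let $\Phi_0$ be any conformal functional and define $\Phi$ by (\ref{rec}). We need the brackets
\[
\{Q,\cC(\vec N)\}=0,\qquad
\{Q,\cG(\Lambda)\}=-\int(A^{-1})^a_i\,\partial_a\Lambda^i\;\cR(x),
\]
\begin{equation}\label{Qbr}
\{Q,\cR(m)\}=\int\frac{\partial_am\;\cE^a_i\cE^b_i}{(\det A)^2}\,\big(\cC_b+A^j_b\,\nabla_cE^c_j\big).
\end{equation}
The first holds because $Q$ is diffeomorphism invariant. The second comes from the gauge variation of $1/\det A$. The third is (\ref{HH}); the terms due to the dependence of the two lapses on $A$ cancel, because $\cR(m)_E=m\,Q_E$. In these brackets every coefficient of a constraint has order at least one.

Suppose that $\hat\kappa(\xi)\Phi$ has no terms of order less than $k$, for all $\kappa\in\{\cR,\cG,\cC\}$ and all $\xi$. For $k=1$ this is the assumption on $\Phi_0$. By Theorem 2 and $\hat Q\Phi=0$,
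\[
\hat Q\,\hat\kappa(\xi)\Phi=\widehat{\{Q,\kappa(\xi)\}}\,\Phi .
\]
Apply (\ref{fact}) to each homogeneous part of the right hand side. The constraints act first and leave terms of order at least $k$. The coefficients then raise the order by at least one. The term of order $k$ on the left, which is $-k\,(\hat\kappa(\xi)\Phi)_k$, must therefore vanish. By induction all the constraints hold:

\begin{theorem}
The map $\Psi\mapsto\Phi_0$ is a linear bijection from the solutions of all the quantum constraints of the form (\ref{series}) onto the conformal functionals in $\cD$. Its inverse is given by (\ref{rec}).
\end{theorem}

\subsection{Convergence and the number of solutions}

To exhibit conformal functionals, let $\cA$ consist of the connections with $\det A>0$ for which the Cotton tensor ${\rm Cot}_{abc}$ of $g$ has no zeros. The metric $\bar g=|{\rm Cot}|_g^{2/3}g$ depends only on the conformal class of $g$. Let $\bar R$ and $\bar\Delta$ be its scalar curvature and Laplacian, and put $y^\mu=\bar\Delta^\mu\bar R$ for $\mu=0,\dots,6$. For any polynomial $\chi$ in seven variables,
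\begin{equation}\label{seeds}
\int\sqrt{\bar g}\,\chi(y),\qquad
\int\sqrt{\bar g}\,\chi(y)\,\bar g^{ab}\partial_ay^\mu\partial_by^{\mu'}
\end{equation}
are local conformal functionals with analytic densities. In Appendices 2 and 3 we prove:

\begin{theorem}
(a) There is a residual set of metrics on $\Sigma$, all with nowhere vanishing Cotton tensor, on which the functionals (\ref{seeds}) determine the metric up to diffeomorphisms and conformal rescalings.

(b) Let $\Phi_0$ be a polynomial in the functionals (\ref{seeds}), and let $A\in\cA$ be real-analytic. Then $\sum_k\Phi_k(A/z)=\sum_kz^k\Phi_k(A)$ converges for all sufficiently small $z>0$.
\end{theorem}

The convergent solutions thus already distinguish generic conformal three-geometries. These carry $9-3-3-1=2$ functions per point, the number of physical degrees of freedom of gravity.

\section{Conclusions}

With the regulator (\ref{reg}), point splitting gives finite, background independent constraint operators. They satisfy the full algebra, ordered as Dirac's procedure requires, and they have a large explicit space of solutions. Several problems remain open.
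\begin{itemize}
\item We have not constructed an inner product on $\cD$ or on the solutions, and so have not imposed the reality conditions. In this respect \cite{Var,Th24,Th26}, which start from a Hilbert space, have more structure.
\item The space $\cD$ does not contain Gaussians whose kernel grows without bound near coincident points, such as the graviton vacuum. Our results say nothing about anomalies on such states. On the exponential of a local functional the quantum constraints reduce to the Hamilton--Jacobi equations, as in \cite{STV}.
\item Closure is proved for the limit operators, not at finite $\epsilon$. Likewise the constraints act on (\ref{series}) term by term. We have not shown that the limit $\epsilon\to0$ commutes with the infinite sum.
\end{itemize}

\section{Appendices}

\subsection{Appendix 1}

Here we prove Lemma 1. We use resolution of singularities in the following form \cite[\S4]{BM}. If $h$ is a real-analytic function on a connected manifold and is not identically zero, there is a proper, surjective analytic map $\rho$ from a manifold of the same dimension such that, near each point and in suitable coordinates, $h\circ\rho$ is a monomial times a non-vanishing analytic function.

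Near the given compact set, $\Gamma$ is covered by finitely many analytic arcs lying in the chart. Suppose the lemma fails. By (\ref{sep}) there are then two of these arcs $\gamma,\gamma'$, possibly equal, a sequence $\epsilon_l\to0$, and points $(s_l,t_l)\in[0,1]^2$ at which the functions $d^a(s,t)=\gamma^a(s)-\gamma'^a(t)$ satisfy
\begin{equation}\label{bad}
\epsilon_l^{\nu_a}\le d^a\le(2p+1)\,\epsilon_l^{\nu_a},\qquad a=1,2,3.
\end{equation}
In particular no $d^a$ vanishes identically. Apply the quoted result to $h=d^1d^2d^3$ on a connected neighbourhood of the square. Since $\rho$ is proper and surjective, a subsequence of the $(s_l,t_l)$ has preimages that converge to a point. Analytic germs factor uniquely, so in suitable coordinates $(v_1,v_2)$ at that point
\[
d^a\circ\rho=v_1^{m_a}v_2^{n_a}u_a,
\]
with non-negative integers $m_a,n_a$ and non-vanishing $u_a$.

Choose a non-zero $k\in\mathbb Z^3$ orthogonal to both $(m_a)$ and $(n_a)$. Along the subsequence, $\prod_a|d^a|^{k_a}=\prod_a|u_a|^{k_a}$ stays between two positive constants. By (\ref{bad}) the same is then true of $\epsilon_l^{k\cdot\nu}$. This forces $k\cdot\nu=0$, contrary to the choice of the $\nu_a$.

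\subsection{Appendix 2}

Here we prove Theorem 5(a). Suppose that $y=(y^0,\dots,y^6)$ embeds $\Sigma$ in $\mathbb R^7$. Polynomials are dense in the continuous functions on a compact set. The first family in (\ref{seeds}) therefore determines the image under $y$ of the volume measure of $\bar g$, and with it the support $y(\Sigma)$. The second family then determines the functions $\bar g^{ab}\partial_ay^\mu\partial_by^{\mu'}$ on $y(\Sigma)$. The $dy^\mu$ span each cotangent space, so $\bar g$ is determined up to isometry.

It remains to show that generically ${\rm Cot}$ has no zeros and $y$ is an embedding. We use the jet and multijet transversality theorems \cite[Ch.~II, \S4]{GG}. They imply that the jets of a generic metric avoid a given submanifold of codimension greater than three, and that its pairs of jets at distinct points avoid one of codimension greater than six.

Regard the Cotton tensor as a traceless symmetric tensor. The principal symbol $\sigma(\zeta)$ of its linearization is cubic in $\zeta$, and for $\zeta\ne0$ its image consists of the traceless symmetric tensors transverse to $\zeta$. As $\zeta$ varies these span all five dimensions. Hence ${\rm Cot}=0$ has codimension five and is generically avoided.

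Where ${\rm Cot}\ne0$, write $\bar g=e^{2u}g$ with $u=\frac13\log|{\rm Cot}|$. Then
\[
\bar R=e^{-2u}\left(R-4\Delta u-2|du|^2\right).
\]
So $y^\mu$ contains $5+2\mu$ derivatives of $g$. The principal symbol of its linearization is a non-zero multiple of $|\zeta|^{2\mu+2}\langle{\rm Cot},\sigma(\zeta)\,\cdot\,\rangle$, which is not the zero polynomial. The three functions $\partial_ay^\mu$ contain $6+2\mu$ derivatives. Their symbols carry an extra factor $\zeta_a$ and are linearly independent.

The numbers $5+2\mu$ and $6+2\mu$ are all different. The differential of the map from $18$-jets of $g$ to $1$-jets of $y$ is thus block triangular with surjective diagonal blocks, and the map is a submersion. The condition ${\rm rank}\,dy<3$ therefore defines a finite union of submanifolds of codimension at least five. The condition $y(x)=y(x')$ has codimension seven. Both are generically avoided, so $y$ is an injective immersion of a compact manifold, and hence an embedding.

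\subsection{Appendix 3}

Here we prove Theorem 5(b). Put $q(z)=\sum_{j=1}^6z^{j-1}Q_j$. The recursion (\ref{rec}) says that the formal series $\sum z^k\Phi_k$ solves $\partial_z\Phi=\hat q(z)\Phi$. The density of $q$ is analytic, vanishes at $E=0$, and contains only first derivatives of $A$ and no derivatives of $E$.

Let $\sigma_1,\dots,\sigma_m$ be among the functionals (\ref{seeds}). Define a formal series $S(z)$, with local coefficients that are polynomial in the parameters $t_I$, by
\begin{equation}\label{HJ}
\partial_zS=q(z)_{S},\qquad S(0)=\sum_It_I\sigma_I .
\end{equation}
By (\ref{action}), applied to truncations of $S$, the series $e^{S(z)}$ solves the recursion. Its Taylor coefficients in $t$ are the solutions whose leading terms are monomials in the $\sigma_I$. Since $S=0$ at $t=0$, each is a polynomial in finitely many Taylor coefficients of $S$. It is enough to show that those converge at the given analytic $A$.

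Consider the following problem for fields $a(x,s,z)$ and $\pi(x,s,z)$:
\begin{align*}
\partial_sa&=-q_E(s;a,\pi),& a|_{s=z}&=A,\\
\partial_s\pi&=q_A(s;a,\pi),& \pi|_{s=0}&=\sum_It_I\frac{\delta\sigma_I}{\delta A}\big(a|_{s=0}\big).
\end{align*}
Expand $a=\sum_{r\ge0}a_r$ and $\pi=\sum_{r\ge1}\pi_r$ by degree in $t$. The field $a_0$ solves the first order analytic system $\partial_sa_0=-q_E(s;a_0,0)$, with data at $s=z$. Given the terms of degree less than $r$, the field $\pi_r$ solves a linear first order system with data at $s=0$. Neither this system nor its data involves $a_r$, because $q_A$ vanishes at $\pi=0$ and the data carry a factor $t$. Then $a_r$ solves a linear first order system with zero data at $s=z$.

At each step the Cauchy--Kovalevskaya theorem applies, with $z$ as a parameter. By uniqueness and compactness the local solutions patch together. Each $a_r$ and $\pi_r$ is therefore analytic near $\Sigma\times\{s=z=0\}$.

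Now let $\ell(s;A)=\delta S(s)/\delta A$. Differentiating (\ref{HJ}) and using the symmetry of $D^2S$ gives $\partial_s\ell=q_A(A,\ell)+D\ell[q_E(A,\ell)]$. The formal series $\Delta=\pi-\ell(s;a)$ in $s,z,t$ vanishes at $s=0$ and obeys
\[
\partial_s\Delta=q_A(a,\pi)-q_A(a,\ell)+D\ell\big[q_E(a,\pi)-q_E(a,\ell)\big].
\]
Every term on the right contains $\Delta$ or one of its spatial derivatives. If $\Delta$ is divisible by $s^j$, it is thus divisible by $s^{j+1}$, and so $\Delta=0$. Setting $s=z$ we find
\[
\partial_zS(z)(A)=q\big(z;A,\pi|_{s=z}\big).
\]
In each degree in $t$ the right hand side is analytic near $z=0$, which proves the convergence.

\begin{thebibliography}{99}
\bibitem{Ash} A. Ashtekar, Phys. Rev. Lett. 57 (1986) 2244; Phys. Rev. D 36 (1987) 1587.
\bibitem{JS} T. Jacobson and L. Smolin, Nucl. Phys. B 299 (1988) 295.
\bibitem{Kod} H. Kodama, Phys. Rev. D 42 (1990) 2548.
\bibitem{BGP} B. Br\"ugmann, R. Gambini and J. Pullin, \emph{Jones polynomials for intersecting knots as physical states of quantum gravity}, hep-th/9202018.
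\bibitem{TW} N. C. Tsamis and R. P. Woodard, Phys. Rev. D 36 (1987) 3641.
\bibitem{FJ} J. L. Friedman and I. Jack, Phys. Rev. D 37 (1988) 3495.
\bibitem{Bor} R. Borissov, \emph{Regularization of the Hamiltonian constraint and the closure of the constraint algebra}, gr-qc/9411038.
\bibitem{GGP} R. Gambini, A. Garat and J. Pullin, Int. J. Mod. Phys. D 4 (1995) 589.
\bibitem{Bru} B. Br\"ugmann, \emph{On the constraint algebra of quantum gravity in the loop representation}, gr-qc/9512036.
\bibitem{QSD} T. Thiemann, Class. Quantum Grav. 15 (1998) 839.
\bibitem{LM} J. Lewandowski and D. Marolf, Int. J. Mod. Phys. D 7 (1998) 299.
\bibitem{Var} M. Varadarajan, \emph{Anomaly free quantum dynamics for Euclidean LQG}, arXiv:2205.10779.
\bibitem{Th24} T. Thiemann, \emph{Non-perturbative quantum gravity in Fock representations}, arXiv:2405.01212.
\bibitem{Th26} T. Thiemann, \emph{Non-perturbative, background independent canonical quantum gravity in Fock representations}, arXiv:2606.28788.
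\bibitem{STV} S. S. Shahverdiyev, I. V. Tyutin and B. L. Voronov, \emph{On local variational differential operators in field theory}, hep-th/9904215.
\bibitem{DeW} B. S. DeWitt, Phys. Rev. 160 (1967) 1113.
\bibitem{HS} V. Husain and L. Smolin, Nucl. Phys. B 327 (1989) 205.
\bibitem{Nev} D. E. Neville, \emph{Closed-flux solutions to the constraints for plane gravity waves}, gr-qc/9607053.
\bibitem{KS} T. Koslowski and H. Sahlmann, SIGMA 8 (2012) 026.
\bibitem{AV} A. Ashtekar and M. Varadarajan, Universe 7 (2021) 13.
\bibitem{PSS} J. Parry, D. S. Salopek and J. M. Stewart, Phys. Rev. D 49 (1994) 2872.
\bibitem{Fre} L. Freidel, \emph{Reconstructing AdS/CFT}, arXiv:0804.0632.
\bibitem{CCGPR} T. Chakraborty, J. Chakravarty, V. Godet, P. Paul and S. Raju, \emph{The Hilbert space of de Sitter quantum gravity}, arXiv:2303.16315.
\bibitem{Ita} E. E. Ita, \emph{A systematic approach to the solution of the constraints of quantum gravity: The full theory}, arXiv:0710.2364.
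\bibitem{BM} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988) 5.
\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.
\end{thebibliography}
\end{document}
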